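\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Regularity for Sturmian CMV Matrices]{Singular Continuous Spectrum for Sturmian CMV Matrices: The Optimal Regularity of the Sampling Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


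\begin{abstract}
Fillman proved that CMV matrices with two-valued Sturmian coefficients have purely singular continuous spectrum of zero Lebesgue measure, for all frequencies and all phases. We prove this for every nonconstant one-sided H\"older sampling function on a Sturmian subshift, and we exclude eigenvalues for two-sided H\"older functions as well. No subexponential rate for the variations can replace the H\"older condition. For a fixed frequency with continued fraction denominators $q_k$, and variations of size $e^{-w(n)}$, we find two sharp thresholds. Under a mild condition on $w$, which cannot be omitted, eigenvalues are absent for all sampling functions and all phases if and only if $\sum w(q_k)/q_k=\infty$. They are absent for all sampling functions and almost all phases if and only if $\sum w(q_{k+1})/q_k=\infty$. When the last series converges, we construct a family with pure point spectrum at every phase.
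\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectral type of extended CMV matrices generated by Sturmian dynamics. A sequence $(\alpha_n)_{n\in\Z}$ of Verblunsky coefficients in the open unit disk $\D$ defines a unitary operator $\E=\cL\cM$ on $\ell^2(\Z)$ through
\[
\cL=\bigoplus_{n\text{ even}}\Theta(\alpha_n),\quad
\cM=\bigoplus_{n\text{ odd}}\Theta(\alpha_n),\quad
\Theta(\alpha)=\begin{pmatrix}\overline\alpha&\rho\\ \rho&-\alpha\end{pmatrix},\quad \rho=\sqrt{1-|\alpha|^2},
\]
where the $n$th block acts on the coordinates $n$ and $n+1$.

Suppose the coefficients take two values in a Sturmian pattern. Damanik and Lenz showed that the spectrum is then a Cantor set of zero Lebesgue measure \cite{DL07}. Ong excluded eigenvalues under restrictions on the frequency and the phase \cite{Ong}, and Fillman removed these restrictions \cite[Theorem~1.1]{F}. The Schr\"odinger counterparts are in \cite{BIST,DKL}, with an extension to quasi-Sturmian potentials in \cite{DL03}. All of these results concern finitely valued coefficients, and eigenvalues are excluded by exact repetitions, following Gordon \cite{G}. To treat every phase one also uses a trace map. For a continuous sampling function that is not locally constant, both tools are lost. In that setting Damanik and Lenz obtained zero-measure spectrum for generic Schr\"odinger operators \cite{DL22}. We determine how much regularity of the sampling function Fillman's theorem requires.

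\subsection{Sturmian CMV Matrices}

For irrational $\theta\in(0,1)$, let $\Omega=\Omega_\theta\subseteq\{0,1\}^\Z$ consist of the sequences $\varphi^\pm$, $\varphi\in\T=\R/\Z$, given by
\[
\varphi^+_n=\lfloor (n+1)\theta+\varphi\rfloor-\lfloor n\theta+\varphi\rfloor,\qquad
\varphi^-_n=\lceil (n+1)\theta+\varphi\rceil-\lceil n\theta+\varphi\rceil .
\]
The left shift $T$ on $\Omega$ is minimal. Its unique invariant probability measure $\mu$ is Lebesgue measure in the phase $\varphi$. Write $\theta=[a_1,a_2,\dots]$ and let $q_k$ be the denominators of the convergents. For continuous $f:\Omega\to\D$, let $\E_\omega$ be the CMV matrix with $\alpha_n=f(T^n\omega)$. We call $f$ \emph{one-sided} if it depends only on $(\omega_n)_{n\ge0}$. Put
\[
\var_n f=\sup\{|f(\omega)-f(\omega')| : \omega_j=\omega'_j\text{ for }|j|<n\},\qquad n\ge0 .
\]
A \emph{weight} is a nondecreasing function $w$ on $[0,\infty)$ such that $w(0)=0$, $w(t)/t$ is nonincreasing, and $\liminf_{t\to\infty}w(t)/\log t>0$. For scalar or matrix-valued $f$, we write
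\[
f\in C^w\quad\text{if}\quad [f]_w=\sup_{n\geq 0} e^{w(n)}\var_nf<\infty .
\]
The H\"older functions are those in $C^w$ with $w(t)=ct$ for some $c>0$.

\begin{theorem}\label{t:holder}
Let $\theta$ be irrational and let $f:\Omega_\theta\to\D$ be H\"older continuous. Then $\E_\omega$ has no eigenvalues for any $\omega\in\Omega_\theta$. If $f$ is also one-sided and nonconstant, then every $\E_\omega$ has purely singular continuous spectrum, and the spectrum is a Cantor set of zero Lebesgue measure.

Conversely, for every weight with $w(t)=o(t)$ there are $\theta$, a nonconstant one-sided $f\in C^w$, and $\omega\in\Omega_\theta$ such that $\E_\omega$ has an eigenvalue.
\end{theorem}

Fillman's theorem is the case in which $f$ depends only on $\omega_0$. A new example, with infinitely many values, is $\alpha_n=\sum_{j\ge0}3^{-j-1}\omega_{n+j}$. Once the frequency is fixed, one can go beyond the H\"older class.

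\begin{theorem}\label{t:all}
Fix $\theta$ and a weight $w$, and put $\eps_k=w(q_k)/q_k$.
\begin{enumerate}[\rm(a)]
\item Suppose that
\begin{equation}\label{e:div}
\sum_k\eps_k=\infty\qquad\text{and}\qquad \lim_{k\to\infty}\eps_k^{1/k}=1 .
\end{equation}
Then $\E_\omega$ has no eigenvalues for any $f\in C^w$ and any $\omega\in\Omega$. If $f$ is also one-sided and nonconstant, then every $\E_\omega$ has purely singular continuous spectrum on a Cantor set of zero Lebesgue measure.
\item If $\sum_k\eps_k<\infty$, there are a nonconstant one-sided $f\in C^w$ and $\omega\in\Omega$ such that $\E_\omega$ has an exponentially decaying eigenvector.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose $\log q_k=O(k)$, as is true for almost every $\theta$, and $w(t)=t^{1-o(1)}$. Then \eqref{e:div} is equivalent to the Denjoy--Carleman type condition $\sum w(n)/n^2=\infty$. So $\var_nf=O(e^{-n/\log n})$ excludes eigenvalues, while $\var_nf=O(e^{-n/\log^{s}n})$ with $s>1$ does not.
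\end{remark}

We do not classify the weights that satisfy only the first condition in \eqref{e:div}, but we show that the second condition cannot be deleted.

\begin{theorem}\label{t:irreg}
There are $\theta$, a weight $w$ with $\sum\eps_k=\infty$, a function $f\in C^w$, and $\omega\in\Omega_\theta$ such that $\E_\omega$ has an eigenvalue.
\end{theorem}

\subsection{Typical Phases}

If a null set of phases may be discarded, the threshold is given by a series of Brjuno type, and no side condition is needed.

\begin{theorem}\label{t:ae}
Fix $\theta$ and a weight $w$.
\begin{enumerate}[\rm(a)]
\item If $\sum_k w(q_{k+1})/q_k=\infty$, there is a set of full measure of $\omega\in\Omega$ on which $\E_\omega$ has no eigenvalues for any $f\in C^w$.
\item If $\sum_k w(q_{k+1})/q_k<\infty$, there are $f\in C^w$ and $C>0$ such that every $\E_\omega$ has an orthonormal basis of eigenvectors $(\psi_m)_{m\in\Z}$ with $|\psi_m(n)|\le Ce^{-|n-m|}$.
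\end{enumerate}
\end{theorem}

For $\theta$ of bounded type the two series converge together. The transition is then from no eigenvalues at any phase to examples with pure point spectrum at every phase.

\subsection{Cocycles over Sturmian Subshifts}

Our positive results come from two statements about cocycles. For $A:\Omega\to\SL(2,\C)$, define $A_n$, $n\in\Z$, by $A_0=I$ and $A_{n+1}(\omega)=A(T^n\omega)A_n(\omega)$. An \emph{orbit over $\omega$} is a sequence $(A_n(\omega)v)_{n\in\Z}$ with $v\in\C^2$ a unit vector.

\begin{theorem}\label{t:coc}
Assume \eqref{e:div}, and suppose that $A\in C^w$ has a bounded orbit over some point. Then:
\begin{enumerate}[\rm(i)]
\item $\sup_\omega\log\|A_n(\omega)\|=o(w(|n|))$;
\item there is a continuous $B:\Omega\to\SL(2,\C)$ such that $B(T\omega)^{-1}A(\omega)B(\omega)$ depends only on $\omega_0$;
\item no orbit over any point tends to zero as $n\to+\infty$.
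\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:cocae}
If $\sum w(q_{k+1})/q_k=\infty$, there is a set of full measure of points over which no $A\in C^w$ has an orbit tending to zero as $|n|\to\infty$.
\end{theorem}

These theorems also exclude eigenvalues for Schr\"odinger operators with $C^w$ sampling functions. The main observation is that one bounded orbit forces a cancellation in the matrix product wherever the corresponding word recurs. At scale $q_k$ this lowers the growth rate $\lambda$ of the cocycle by a multiple of $\min(\lambda,\eps_k)$, so a divergent series drives the rate to zero.

Section~\ref{s:coc} proves Theorems~\ref{t:coc} and~\ref{t:cocae}, and Section~\ref{s:app} applies them to CMV matrices. The examples with eigenvalues are constructed in Section~\ref{s:sharp}.

\section{Proofs of the Cocycle Theorems}\label{s:coc}

We use standard facts on continued fractions and Sturmian words \cite{Kh,Lo}. Let $\|x\|_\T$ be the distance from $x$ to $\Z$, and put $d_k=\|q_k\theta\|_\T$ for $k\ge1$. Then $q_{k+2}\ge2q_k$, $d_k<1/q_{k+1}$, and $\|n\theta\|_\T\ge d_k$ for $0<|n|<q_{k+1}$. A \emph{word} means a word occurring in $\Omega$.

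\begin{enumerate}
\item[(S1)] We have $\varphi^+=\varphi^-$ unless $\varphi\in\Z\theta$. The pair $\xi_n^\pm=(n\theta)^\pm=T^n\xi_0^\pm$ is called \emph{gap $n$}. Its two members differ exactly at the coordinates $-n-1$ and $-n$. Thus $\Omega$ is a circle with one orbit doubled, and we order it linearly from $0^+$ to $1^-$. The cylinder sets for the coordinates in $[a,b)$ are the arcs cut out by the gaps $-b\le n\le -a$.
\item[(S2)] Under the rotation by $\theta$, the return times to a half-open arc of length $d_k$ are $q_{k+1}$ and $q_{k+1}+q_k$.
\item[(S3)] Every word of length less than $q_k$ occurs in every word of length $3q_k$. Indeed, its cylinder is an arc of length at least $d_{k-1}$, and (S2) applies.
\end{enumerate}

Fix $A\in C^w$. Call a pair $(b,\lambda)$ of nonnegative numbers \emph{admissible} if $\|A_n(\omega)\|\le e^{b+\lambda|n|}$ for all $n$ and $\omega$. Since $\det A=1$, it suffices to check this for $n\ge0$. If $(b,\lambda)$ is admissible and $\omega,\omega'$ agree on $[-r,n+r)$, then telescoping gives
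\begin{equation}\label{e:tel}
\|A_n(\omega)-A_n(\omega')\|\le [A]_w\,n\,e^{2b+\lambda n-w(r)} .
\end{equation}

\begin{lemma}\label{l:gain}
Suppose $A$ has a bounded orbit over $\omega^*$. There is a constant $C_0$ with the following property. Let $m,r,s,R$ be positive integers such that every word of length $R$ contains $s$ occurrences of $\omega^*|_{[-m-r,m+r)}$ whose starting points are at least $2m$ apart. If $(b,\lambda)$ is admissible and
\[
4b+\log(C_0m)\le g\le\tfrac12\min(\lambda m,w(r)),
\]
then $(b+sg,\lambda-sg/R)$ is admissible.
\end{lemma}

\begin{proof}
Let $\|v\|=1$ and $\|A_n(\omega^*)v\|\le K$ for all $n$. Put $P=A_m(T^{-m}\omega^*)$ and $Q=A_m(\omega^*)$, and choose a unit vector $u\perp v$. Since $\det P=1$, we have $\|P^*u\|=\|P^{-1}v\|\le K$. Hence
\[
\|QP\|=\|Qvv^*P+Quu^*P\|\le 2Ke^{b+\lambda m}.
\]
Take $C_0=2K+2[A]_w$. By \eqref{e:tel}, the product over the central $2m$ sites of any occurrence of the given word has norm at most
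\[
2Ke^{b+\lambda m}+2m[A]_we^{2b+2\lambda m-w(r)}\le C_0me^{2b+2\lambda m-2g}\le e^{2\lambda m-g-2b}.
\]
Split $A_R(\omega)$ into $s$ such products and $s+1$ remaining ones. This gives $1\le\|A_R(\omega)\|\le e^{\lambda R-sg}$ for every $\omega$. For $n=jR+i$ with $0\le i<R$ we conclude that
\[
\log\|A_n(\omega)\|\le j(\lambda R-sg)+b+\lambda i\le b+sg+(\lambda-sg/R)n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coc}{\rm(i)}]
Put $Q_j=q_{8j}$, $x_j=\eps_{8j}$ and $\kappa=35/36$. Then $Q_{j+1}\ge16Q_j$. The sequence $x_j$ is nonincreasing and not summable, and $x_j^{1/j}\to1$. Define $y_j=\min_{i\ge j}\kappa^{j-i}x_i$, so that $y_j\le x_j$ and $y_{j+1}\ge\kappa y_j$. For large $j$ and $i\ge2j$ we have $\kappa^{j-i}x_i\ge\kappa^{-i/2}x_i\ge1$. Thus $y_j\ge\min(1,x_{2j})$ for large $j$, and $\sum y_j=\infty$.

Start at a large index $j_0$ with $b_{j_0}=0$ and $\lambda_{j_0}=1+\log\|A\|_\infty$, and define
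\[
\gamma_j=\min(\lambda_j,y_j),\quad g_j=\frac{\gamma_jQ_j}{12},\quad b_{j+1}=b_j+g_j,\quad\lambda_{j+1}=\lambda_j-\frac{\gamma_j}{36}.
\]
Then $\gamma_{j+1}\ge\kappa\gamma_j$, so $g_{j+1}\ge15g_j$ and $b_j\le g_j/14$. Also $\gamma_j\ge Q_j^{-1/2}$ holds at $j=j_0$, and hence for all $j\ge j_0$. If $j_0$ is large enough, it follows that $4b_j+\log(C_0Q_j)\le g_j$ for all $j\ge j_0$.

Take $m=r=\lfloor Q_j/5\rfloor\ge Q_j/6$, $s=1$ and $R=3Q_j$. Since $w(r)\ge x_jr$, we have $2g_j\le\min(\lambda_jm,w(r))$. By (S3), Lemma~\ref{l:gain} and induction, every $(b_j,\lambda_j)$ is admissible.

Since $\sum\gamma_j\le36\lambda_{j_0}$ while $\sum y_j=\infty$, there is $j$ with $\lambda_j\le y_j$. Then $\lambda_{j+1}=\kappa\lambda_j\le y_{j+1}$, and the same holds at all later steps. So $\lambda_j=O(\kappa^j)$. For $Q_j\le|n|\le Q_{j+1}$ we have
\[
\log\|A_n(\omega)\|\le2\lambda_j|n|\qquad\text{and}\qquad w(|n|)\ge x_{j+1}|n|.
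\]
As $\lambda_j/x_{j+1}\to0$, this proves (i).
\end{proof}

The last lower bound on $w$ also shows that \eqref{e:div} implies
\begin{equation}\label{e:sqrt}
w(n)\ge\sqrt n\quad\text{for all large }n.
\end{equation}

\begin{lemma}\label{l:jump}
Suppose $\var_NF=o(1/N)$. If $F(\xi_n^+)=F(\xi_n^-)$ for every gap contained in an order interval of $\Omega$, then $F$ is constant on that interval.
\end{lemma}

\begin{proof}
By (S1), two points of the interval are joined by a chain of at most $2N$ cylinders for the coordinates $|j|<N$. Consecutive cylinders are separated by a gap lying in the interval. So the two values of $F$ differ by at most $2N\var_NF$, which tends to zero.
\end{proof}

We now use holonomies, in the sense of \cite{BGV}, to move all jumps of $A$ into the gaps $0$ and $-1$. For the cohomology of scalar Lipschitz functions on Sturmian subshifts, see \cite{HJXZ}.

\begin{proof}[Proof of Theorem~\ref{t:coc}{\rm(ii)}]
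For $n\ne0$ put
\[
J_n=\lim_m A_m(\xi_n^+)^{-1}A_m(\xi_n^-),
\]
where $m\to+\infty$ if $n>0$ and $m\to-\infty$ if $n<0$. The difference of the terms with indices $m+1$ and $m$ is
\[
A_{m+1}(\xi_n^+)^{-1}\big(A(\xi^-_{n+m})-A(\xi^+_{n+m})\big)A_m(\xi_n^-).
\]
By (i) and (S1), its norm is at most $Ce^{-w(|n+m|)/2}$, both for $n>0$, $m\ge0$ and for $n<0$, $m<0$. By \eqref{e:sqrt}, the limits exist and $\|J_n-I\|=O(|n|^{-3})$. The definition gives
\begin{equation}\label{e:hol}
A(\xi_n^+)J_n=J_{n+1}A(\xi_n^-),\qquad n\ne0,-1 .
\end{equation}

Let $B_N(\omega)$ be the product of the $J_n$ with $-N\le n<N$, $n\ne0$ and $\xi_n^+\le\omega$. Factors whose gaps come later in the order of $\Omega$ are placed further to the left. By (S1), $B_N$ depends only on the coordinates $|j|<N$. Since $\sum\|J_n-I\|<\infty$, all such products are uniformly bounded, and inserting a factor $J_n$ changes one of them by $O(|n|^{-3})$. So $B_N$ converges uniformly to a function $B$ with $\var_NB=O(N^{-2})$, and
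\[
B(\xi_n^+)=J_nB(\xi_n^-),\qquad n\neq0 .
\]
By \eqref{e:hol}, the function $(B\circ T)^{-1}AB$ has no jump at any gap other than $0$ and $-1$. Its variations are $O(N^{-2})$. By Lemma~\ref{l:jump} it is constant on each of the intervals $\{\omega_0=0\}$ and $\{\omega_0=1\}$.
\end{proof}

The last step is the two-block argument of \cite{DKL,F}. We need its trace bound for an arbitrary pair of complex matrices, so we include a proof in the spirit of \cite{BIST,Bow}.

\begin{proof}[Proof of Theorem~\ref{t:coc}{\rm(iii)}]
By (i) and (ii), we may assume that $A$ depends only on $\omega_0$ and that $\sup_\omega\log\|A_n(\omega)\|=o(n)$. Consider the standard words $W_0=0$, $W_1=0^{a_1-1}1$ and $W_{k+1}=W_k^{a_{k+1}}W_{k-1}$. Let $M_k$ be the product of $A$ along $W_k$, so that $M_{k+1}=M_{k-1}M_k^{a_{k+1}}$. The unordered pairs $\{M_{k-1}M_k^i,M_k\}$ with $0\le i<a_{k+1}$ form a chain. Each step of this chain replaces one member of the pair by the product of the two.

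For a pair in the chain, let $x,y$ be the traces of its members and $z$ the trace of their product. After possibly exchanging $x$ and $y$, the next triple is $(x,z,xz-y)$. In particular, the Fricke polynomial $x^2+y^2+z^2-xyz$ is constant along the chain.

Call a pair \emph{escaping} if $|x|,|y|>2$ and $|z|\ge|xy-z|$. In that case $|z|\ge|xy|/2$, so $|z|>|y|$ and $|xz-y|\ge|y|$. Thus the next pair is escaping too. Iterating $\log|z/2|\ge\log|x/2|+\log|y/2|$ then gives $\log|\tr M_k|\ge cq_k$ for some $c>0$ and all large $k$. This contradicts the growth bound, so no pair is escaping.

If all pairs have $|x|,|y|>2$, it follows that $|xz-y|<|y|$ at every step. Then $|x|+|y|+|z|$ decreases, and all traces are bounded.

Otherwise some pair has a member with trace of modulus at most $2$. The next pair has such a member as well, because $|y|\le2<|x|,|z|$ would make it escaping. Hence, for large $k$, either $|\tr M_k|\le2$, or both $|\tr M_{k-1}|\le2$ and $|\tr M_{k-1}M_k|\le2$. The Fricke polynomial now bounds $\tr M_k$, and then also $\tr M_{k-1}M_k$.

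By \cite[proof of Lemma~4.1]{DKL} (Lemma~3.1 in the arXiv version), for every $\omega\in\Omega$ the sequence $\omega_0\omega_1\cdots$ begins with arbitrarily long squares $WW$ in which $W$ is a cyclic permutation of some $W_k$ or $W_kW_{k-1}$. With $n=|W|$, the Cayley--Hamilton theorem gives
\[
v=\tr(A_n(\omega))A_n(\omega)v-A_{2n}(\omega)v .
\]
These traces are bounded, so no orbit tends to zero.
\end{proof}

The next proof combines Lemma~\ref{l:gain} with three-block repetitions, whose measure is estimated as in \cite{Kam}.

\begin{proof}[Proof of Theorem~\ref{t:cocae}]
Put $\eta_k=\min(1,w(q_{k+1})/q_k)$, so that $\sum\eta_k=\infty$. By Borel's theorem, the set $\mathcal K=\{k:q_kd_k<1/\sqrt5\}$ contains one of any three consecutive indices. If $k\notin\mathcal K$, then $q_{k+1}\le3q_k$, and so $\eta_k\le3\eta_{i}$ for all $i\le k$. Hence $\sum_{k\in\mathcal K}\eta_k=\infty$.

Let $r_k=\lfloor q_{k+1}/100\rfloor$ and
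\[
G_k=\{\omega:\omega_j=\omega_{j+q_k}\text{ for }-q_k-2r_k\le j<q_k+2r_k\}.
\]
By (S1), $\mu(G_k)\ge1-(2q_k+4r_k+1)d_k\ge1/20$ for large $k\in\mathcal K$. The set $G$ on which $\sum_{k\in\mathcal K}\eta_k\chi_{G_k}$ diverges has positive measure. Otherwise the series would be bounded on a set of measure greater than $39/40$, and integrating over that set would give $\sum_{k\in\mathcal K}\eta_k<\infty$. By ergodicity $\bigcup_nT^nG$ has full measure, so it suffices to treat points of $G$.

Suppose $\omega^*\in G$, $\|v\|=1$ and $A_n(\omega^*)v\to0$ as $|n|\to\infty$. Among the indices $k$ with $\omega^*\in G_k$, choose a residue class modulo $100$ on which $\sum\eta_k$ diverges. From it, retain the indices at which $2^{k/4}\eta_k$ is at least as large as at all earlier ones. The indices discarded after a retained index $k$, and before the next one, contribute $O(\eta_k)$. So the retained set $\mathcal I$ still satisfies $\sum_{k\in\mathcal I}\eta_k=\infty$. For $i<k$ in $\mathcal I$ we have $\eta_iq_{i+1}\le2^{1-(k-i)/4}\eta_kq_k$. Thus, with some $c>0$,
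\begin{equation}\label{e:sparse}
\sum_{i\in\mathcal I,\ i<k}\eta_iq_{i+1}\le10^{-5}\eta_kq_k,\qquad \eta_kq_k\ge c\sqrt{q_k},\qquad k\in\mathcal I .
\end{equation}
Delete finitely many elements of $\mathcal I$ so that all remaining ones are large.

We run through $\mathcal I$, starting from the admissible pair $(0,\log\|A\|_\infty)$. Suppose we arrive at $k$ with an admissible pair $(b,\lambda)$ in which $b$ is at most the sum in \eqref{e:sparse}. Write $q=q_k$, $r=r_k$, $M=A_q(\omega^*)$ and $M_\pm=A_q(T^{\pm q}\omega^*)$. By Cayley--Hamilton, one of $M^{-1}v$, $Mv$, $M^2v$ has norm at least $1/2$. On the other hand, $M_-^{-1}v$, $Mv$ and $M_+Mv$ have norm less than $1/4$. Since $\|M_-^{-1}-M^{-1}\|=\|M_--M\|$, it follows that $\max_\pm\|M_\pm-M\|\ge1/4$. Now \eqref{e:tel}, \eqref{e:sparse} and $w(r)\ge\eta_kq/101$ give
\[
\lambda q\ge w(r)-2b-\log(4[A]_wq)\ge\eta_kq/200 .
\]

Take $m=\lfloor q/5\rfloor$, $s=1+\lfloor r/q\rfloor$, $R=3q_{k+1}$ and $g=\eta_kq/2400$. The word $\omega^*|_{[-m-r,m+2r)}$ has period $q$, so it contains $s$ occurrences of $\omega^*|_{[-m-r,m+r)}$ spaced $q$ apart. It is shorter than $q_{k+1}$, so it occurs in every word of length $R$. The inequalities for $g$ in Lemma~\ref{l:gain} follow from \eqref{e:sparse} and the lower bounds on $\lambda$ and $w(r)$. That lemma increases $b$ by at most $\eta_kq_{k+1}$ and decreases $\lambda$ by at least $10^{-6}\eta_k$.

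The induction therefore continues through all of $\mathcal I$. This is impossible, since $\lambda$ stays nonnegative and $\sum_{k\in\mathcal I}\eta_k=\infty$.
\end{proof}

\section{Application: Singular Continuous Spectrum}\label{s:app}

For $f\in C^w$ with values in $\D$ and $z\in\partial\D$, consider the Szeg\H{o} cocycle
\[
A^z(\omega)=z^{-1/2}S(f(\omega),z),\qquad S(\alpha,z)=\frac1\rho\begin{pmatrix}z&-\overline\alpha\\-\alpha z&1\end{pmatrix}.
\]
It belongs to $C^w$ because $\sup|f|<1$. Its Lyapunov exponent is $L(z)=\lim_{n}\frac1n\int\log\|A^z_n\|\,d\mu$. We need three known facts.

\begin{enumerate}
\item[(C1)] The point $z$ is an eigenvalue of $\E_\omega$ if and only if $A^z$ has a square-summable orbit over $\omega$. The eigenvector decays exponentially if the orbit does. This holds because the Gesztesy--Zinchenko matrices, which propagate solutions of $\E_\omega\psi=z\psi$, agree with $A^z_n(\omega)$ for even $n$ \cite{GZ,DFLY}; see also \cite[Section~1.3]{F}.
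\item[(C2)] The spectrum $\Sigma$ of $\E_\omega$ does not depend on $\omega$. It consists of those $z$ for which $A^z$ has a bounded orbit over some point \cite{DFLY}.
\item[(C3)] If $L$ vanishes on a set of positive Lebesgue measure, then any two of the sequences $(f(T^n\omega))_{n\in\Z}$ that agree on a half-line are equal.
\end{enumerate}

Fact (C3) is Kotani's determinism. Its hypothesis gives absolutely continuous spectrum for almost every half-line matrix \cite[Section~10.11]{S2}. By minimality, every $\E_\omega$ is a right limit of such a matrix. Hence all $\E_\omega$ are reflectionless on a common set of positive measure, and such matrices are determined by a half-line \cite[Theorem~1.4 and Lemma~2.7]{BRZ}. Either half-line may be used, since reversing and conjugating the coefficients preserves $L$.

\begin{proof}[Proof of Theorem~\ref{t:all}{\rm(a)}]
By (C1), an eigenvector gives an orbit that is bounded and tends to zero. This contradicts Theorem~\ref{t:coc}(iii), so there are no eigenvalues. In particular, $\Sigma$ has no isolated points.

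By (C2) and Theorem~\ref{t:coc}(i), $L$ vanishes on $\Sigma$. Suppose that $f$ is one-sided and $\Sigma$ has positive measure. By (S1), $f(\xi_n^+)=f(\xi_n^-)$ for $n\ge1$. By (C3), the same holds for all $n$. Lemma~\ref{l:jump} and \eqref{e:sqrt} then show that $f$ is constant. So for nonconstant one-sided $f$, the spectrum is a perfect null set. It is therefore a Cantor set, and all spectral measures are singular as well as continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}{\rm(a)}]
Combine (C1) with Theorem~\ref{t:cocae}.
\end{proof}

\section{Sharpness: Sturmian CMV Matrices with Eigenvalues}\label{s:sharp}

\subsection{An Eigenvalue at One Phase}

We construct Jacobi matrices and then convert them into CMV matrices. Let $U\subseteq\Omega$ be clopen with all return times at least $9$. Let $t,V:U\to\R$ be extended by zero to $\Omega$. Assume that $V\in C^w$, and that $t$ is locally constant and has no zeros on $U$. For $\omega\in U$, number the successive visits of its trajectory to $U$ by $i\in\Z$, and let $t_i,V_i$ be the values at the $i$th visit. Put
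\[
(\cJ_\omega\psi)(i)=t_i\psi(i+1)+t_{i-1}\psi(i-1)+V_i\psi(i).
\]

\begin{lemma}\label{l:real}
There is $f:\Omega\to\D$ in $C^w$ such that $1$ is an eigenvalue of $\E_\omega$ whenever $0$ is an eigenvalue of $\cJ_\omega$. Exponential decay of the eigenvector is preserved. If $t$ and $V$ are one-sided, so is $f$.
\end{lemma}

\begin{proof}
Put $N(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $D=\diag(2,1/2)$. If $\cJ_\omega\psi=0$, the vectors $(\psi(i),t_{i-1}\psi(i-1))^\top$ are propagated by
\[
\begin{pmatrix}-V/t&-1/t\\t&0\end{pmatrix}=N\Big(-\frac{V+t}{t^2}\Big)\,N(t)^\top\,N\Big(-\frac1t\Big).
\]
Moreover,
\[
N(-3x)=\big(N(x)DN(x)^\top\big)\big(N(x)N(x)^\top\big)^{-1}D^{-1}.
\]
So the transfer matrix is a product $P_8\cdots P_0$ of nine positive definite elements of $\SL(2,\R)$ that depend smoothly on $(t,V)$. The unitary Cayley conjugation from $\SL(2,\R)$ to $\mathrm{SU}(1,1)$ maps the positive definite elements onto the matrices $S(\alpha,1)$, $\alpha\in\D$, and $\alpha$ is a smooth function of the matrix.

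For $\omega\in U$ and $0\le i\le8$, let $f(T^{i-8}\omega)$ be the coefficient corresponding to $P_i(\omega)$. Set $f=0$ elsewhere. This function is in $C^w$, and it is one-sided if $t$ and $V$ are. Since $S(0,1)=I$ and the return times are bounded, the remaining claims follow from (C1).
\end{proof}

The next construction has a single critical point whose returns cost a summable amount of hyperbolicity, as in Young's work on smooth cocycles \cite{Y}. We work at the bottom of the spectrum, where positivity controls the small denominators.

\begin{proof}[Proof of Theorem~\ref{t:all}{\rm(b)}]
\emph{Step 1: nested arcs.} Choose $k_0\ge1$ with $q_{k_0+1}\ge100$. Put $Q_j=q_{k_j+1}$, where $k_{j+1}$ is the least index with $q_{k_{j+1}+1}\ge100Q_j$. Thus $q_{k_{j+1}}<100Q_j$.

Let $U_j$ be the clopen arc of length $d_{k_j}$ bounded by the gaps $-c_j$ and $-c_j-q_{k_j}$. Here $c_0=1$, and $c_{j+1}\in[1,4Q_j]$ is chosen by (S2) so that gap $-c_{j+1}$ is interior to $U_j$. If gap $-n$ is interior to $U_j$, then $0<\|(n-c_j)\theta\|_\T<d_{k_j}$, so $|n|\ge Q_j-c_j\ge0.9Q_j$. In particular, the ends of $U_j$ are not interior to $U_{j+1}$, and therefore $U_{j+1}\subseteq U_j$. From (S1) and (S2) we also obtain:
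\begin{itemize}
\item the return times to $U_j$ lie in $[Q_j,2Q_j]$;
\item all elements of $U_j$ agree on $[-Q_j/2,Q_j/2]$;
\item membership in $U_0,\dots,U_j$ is decided by the coordinates in $[0,2Q_j)$, and for $j\ge1$ also by those in $[0,104Q_{j-1})$.
\end{itemize}
So $\bigcap U_j$ is a single point $\omega^*$. Define $V(\omega^*)=0$ and
\[
V=\delta_j:=e^{-w(104Q_j)}\quad\text{on }U_j\setminus U_{j+1}.
\]
If two sequences agree on $[0,n)$ with $104Q_{j-1}\le n<104Q_j$, their values of $V$ differ by at most $\delta_j\le e^{-w(n)}$. Hence $V$ is one-sided and belongs to $C^w$.

Number the visits of $\omega^*$ to $U_0$ by $\Z$, with $0$ corresponding to $\omega^*$ itself. Regard $V$ as a function on $\Z$, and let $R_j\subseteq\Z$ be the set of visits to $U_j$. Put $\ell_0=1$ and $\ell_j=\lfloor Q_j/(6Q_0)\rfloor$ for $j\ge1$. The three properties above give
\begin{equation}\label{e:match}
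n+i\notin R_j\quad\text{and}\quad V(n+i)=V(i)\qquad\text{for }n\in R_j,\ 0<|i|<\ell_j .
\end{equation}
The numbers $\kappa_j=\ell_j^{-1}\log(8\ell_j/\delta_j)$ are summable, because $\sum w(Q_j)/Q_j<\infty$. Put $L_j=1+\sum_{i\ge j}\kappa_i$ and $\tau=e^{-L_0}$, and let
\[
(H\psi)(n)=V(n)\psi(n)-\tau\psi(n+1)-\tau\psi(n-1),\qquad E=\min\sigma(H).
\]

\emph{Step 2: decay.} The restriction of $H-E$ to $\Z\setminus R_j$ is a direct sum of finite blocks, of which only finitely many are distinct. Each block is positive definite, since a null vector would be a finitely supported eigenvector of $H$. So the restriction is invertible.

For $n\in R_j$, let $\psi^j_n$ be the function that equals $1$ at $n$, vanishes on the rest of $R_j$, and solves $(H-E)\psi=0$ off $R_j$. It is supported between the two neighbors of $n$ in $R_j$. The Schur complement
\[
F_j(m,n)=((H-E)\psi_n^j)(m),\qquad m,n\in R_j,
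\]
is tridiagonal. Like $H-E$, it is nonnegative and not invertible. We claim that
\begin{equation}\label{e:decay}
|\psi_n^j(x)|\le e^{-L_j|x-n|},\qquad n\in R_j,\ x\in\Z .
\end{equation}
This is trivial for $j=0$. Assume it for $j$. For neighbors $m,n$ in $R_j$ it gives
\begin{equation}\label{e:off}
|F_j(m,n)|\le e^{-L_j|m-n|}\le e^{-L_j\ell_j}\le\delta_j/8 .
\end{equation}
By \eqref{e:match}, the Wronskian $\psi_n^j(n+i+1)\psi_0^j(i)-\psi_n^j(n+i)\psi_0^j(i+1)$ is constant for $0\le i<\ell_j$. Comparing its values at the two ends gives $|\psi_n^j(n+1)-\psi_0^j(1)|\le2e^{-L_j\ell_j}$. The same estimate holds on the left, and therefore
\begin{equation}\label{e:diag}
|F_j(n,n)-V(n)-F_j(0,0)|\le\delta_j/2,\qquad n\in R_j .
\end{equation}
As $F_j(0,0)\ge0$, we get $F_j(m,m)\ge\delta_j/2$ for $m\in R_j\setminus R_{j+1}$.

Let $n\in R_{j+1}$ and $u=\psi_n^{j+1}=\sum_{m\in R_j}u(m)\psi_m^j$. List the points of $R_j$ from $n$ to the next point of $R_{j+1}$ as $m_0<\dots<m_p$. Then $u(m_p)=0$, and $(F_ju)(m_i)=0$ for $0<i<p$. Downward induction on $i$, using \eqref{e:off} and the bound on the diagonal, gives
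\[
|u(m_i)|\le\frac4{\delta_j}e^{-L_j(m_i-m_{i-1})}|u(m_{i-1})|\le|u(m_{i-1})|,\qquad 1\le i\le p .
\]
Hence, for $1\le y\le m_{i+1}-m_i$,
\begin{align*}
|u(m_i+y)|&\le|u(m_i)|\Big(e^{-L_jy}+\frac4{\delta_j}e^{-L_j(m_{i+1}-m_i)}\Big)\\
&\le|u(m_i)|\,e^{-L_{j+1}y}\Big(e^{-\kappa_j}+\frac4{\delta_j}e^{-\kappa_j\ell_j}\Big).
\end{align*}
The last bracket is at most $e^{-1/\ell_j}+1/(2\ell_j)\le1$. Iterating in $i$, and arguing in the same way to the left of $n$, proves \eqref{e:decay} for $j+1$.

\emph{Step 3: the eigenvector.} By \eqref{e:off} and \eqref{e:diag}, we have the operator inequality $F_j\ge F_j(0,0)-\delta_j$. Since $F_j$ is not invertible, $0\le F_j(0,0)\le\delta_j$, and this tends to zero. Let $\psi$ be a pointwise limit of a subsequence of $(\psi_0^j)_j$. Then $\psi(0)=1$, $|\psi(x)|\le e^{-|x|}$ and $H\psi=E\psi$.

Apply Lemma~\ref{l:real} on $U_0$ with $t=-\tau$ and diagonal $V-E$. The resulting $f$ is nonconstant, because constant coefficients give no eigenvalues.
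\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
If $w(t)=ct$, then \eqref{e:div} holds for every $\theta$, and Theorem~\ref{t:all}(a) applies. If $w(t)=o(t)$, choose the partial quotients so large that $\eps_k\le2^{-k}$ for $k\geq1$, and apply Theorem~\ref{t:all}(b).
\end{proof}

\subsection{Irregular Weights}

\begin{proof}[Proof of Theorem~\ref{t:irreg}]
\emph{Step 1: the subshift.} For integers $b_k\ge1$ chosen below, define
\[
X_0=0^91,\quad Y_0=0^81,\quad X_{k+1}=(X_kY_k)^{b_k}X_k,\quad Y_{k+1}=(X_kY_k)^{b_k-1}X_k .
\]
Each pair arises from $(0,1)$ by repeatedly replacing one member by a concatenation of the two. So it is the image of $(0,1)$ under a Sturmian morphism, and both words are balanced \cite[Chapter~2]{Lo}. Let $\omega^*$ be the sequence that reads $X_k$ on each side of the origin for every $k$. It is a concatenation of blocks $X_k$ and $Y_k$ for each $k$. Since $X_kX_k$ occurs in $X_{k+2}$, it is balanced and uniformly recurrent.

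Let $\theta$ be the density of ones in $\omega^*$, and let $x_k,y_k>0$ be the densities of the starting points of the blocks $X_k,Y_k$. The letter counts of $X_k$ and $Y_k$ form a basis of $\Z^2$. Thus the number $p$ of ones in $X_k$ is coprime to $|X_k|$, and $|X_k|\theta-p=\pm y_k$. As $y_k\to0$, the number $\theta$ is irrational, and $\omega^*\in\Omega_\theta$. If $b_k=1$, then $2y_k<x_k<1/|X_k|$. In that case Legendre's criterion shows that $|X_k|$ is a continued fraction denominator of $\theta$.

Let $R_k\ni0$ be the set of starting points of the blocks of level $k$. Then $R_0$ is the set of visits to $U=\{\omega_{-1}=1\}$, and $R_{k+1}$ consists of the points of $R_k$ with a block $X_k$ on both sides. By induction, the coordinates at distance less than $3|X_k|$ from a site decide whether it lies in $R_k$, and which blocks adjoin it.

\emph{Step 2: elimination.} Let $\cJ_k$ be the Jacobi matrix on $\ell^2(R_k)$ with zero diagonal, entry $t_k$ across each block $Y_k$, and entry $\nu_kt_k$ across each block $X_k$. Start with $t_0=1$ and $\nu_0=1/2$. We construct a function $V_k$ on $R_k$, and an operator $Z_k$ extending functions from $R_{k+1}$ to $R_k$, such that
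\begin{equation}\label{e:ext}
(\cJ_k+V_k)Z_k=\cJ_{k+1},\qquad\|Z_k\|^2\le1+3\nu_k^2 .
\end{equation}
Here the output of $\cJ_{k+1}$ is extended by zero. We use two kinds of step, and in each of them \eqref{e:ext} is checked by substitution.

In a \emph{plain step}, $V_k=0$. Number the points of $R_k$ along a block $(X_kY_k)^bX_k$ by $0,\dots,2b+1$, and extend by
\[
\psi(2i)=(-\nu_k)^i\psi(0),\qquad\psi(2b+1-2i)=(-\nu_k)^i\psi(2b+1),\qquad 0\le i\le b.
\]
This gives $\nu_{k+1}=-\nu_k$ and $t_{k+1}=-(-\nu_k)^{b_k}t_k$.

In an \emph{amplifying step} with parameter $K\ge2$, we take $b_k=1$. Along each block $X_kY_kX_k$, extend by
\[
\psi(1)=\nu_k\frac{\psi(3)-K\psi(0)}{K^2-1},\qquad\psi(2)=\nu_k\frac{\psi(0)-K\psi(3)}{K^2-1}.
\]
Each such block contributes $Kt_k$ to $V_k$ at its two inner points, and $K\nu_k^2t_k/(K^2-1)$ at its two ends. This gives $\nu_{k+1}=\nu_k/(K^2-1)$, $t_{k+1}=\nu_kt_k$ and $\|V_k\|_\infty\le K|t_k|$. By Step 1, $V_k$ is given by a function on $\Omega$ of the coordinates $|i|<3|X_{k+1}|$.

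\emph{Step 3: parameters.} We proceed in stages $j=1,2,\dots$. Let $\ell_j$ be the length of the word $X_k$ at the start of stage $j$. The stage consists of a plain step with a large value $b_k=b$, then an amplifying step, and then $100\ell_j$ plain steps with $b_k=1$. Define the weight
\[
w(s)=\log(1+s)+\sup_j\frac{\min(s,\ell_{j+1})}{100\ell_j}.
\]
Each of the last $100\ell_j$ steps of stage $j$ supplies a denominator $q\le\ell_{j+1}$, and $w(q)/q\ge1/(100\ell_j)$. Hence $\sum\eps_k=\infty$.

In stage $j$, first choose $K$ so that $(100\ell_j+2)\nu^2\le2^{-j}$ after the amplifying step. This choice does not depend on $b$, and it ensures $\sum\nu_k^2<\infty$. The only nonzero $V_k$ of the stage is bounded by $K2^{-b}$ and depends on the coordinates $|i|<27b\ell_j$. Whatever the later choices are,
\[
w(27b\ell_j)\le\log(1+27b\ell_j)+\ell_j+0.27\,b .
\]
Since $0.27<\log2$, we can choose $b$ so large that $\|V_k\|_\infty+[V_k]_w\le2^{-j}$. Then $V=\sum V_k\in C^w$.

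Let $\mathbf e_0$ be the unit vector at the origin, and put $\psi_k=Z_0\cdots Z_{k-1}\mathbf e_0$. By \eqref{e:ext}, these vectors are bounded in $\ell^2$, satisfy $\psi_k(0)=1$, and obey
\[
(\cJ_0+V_0+\dots+V_{k-1})\psi_k=\cJ_k\mathbf e_0\to0 .
\]
A weak limit point is a nonzero null vector of $\cJ_0+V$. Lemma~\ref{l:real} completes the proof.
\end{proof}

\subsection{Pure Point Spectrum at Every Phase}

As in the work of Craig \cite{Cr} and P\"oschel \cite{Po}, we prescribe the eigenvalues and then find the operator. In place of their iteration, we orthonormalize the explicit eigenvectors of a triangular matrix. This adapts the bidiagonal coordinates of Leite, Saldanha and Tomei for finite Jacobi matrices \cite{LST}. Compare also the description of CMV matrices by dressing transformations in \cite{KN}.

\begin{proof}[Proof of Theorem~\ref{t:ae}{\rm(b)}]
Constants in this proof are independent of $\omega$ and of the parameter $\beta$ below.

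\emph{Step 1: the eigenvalues.} Put $c_n=n^{-4}e^{-w(n)}$ and
\[
u(\omega)=\sum_{n\ge1}c_n\sum_{|j|<n}(n-|j|)\omega_j .
\]
Then $u\in C^w$. For $0\le\varphi<1$, the function $\phi=u-u\circ T^{-1}$ satisfies
\[
\phi(\varphi^+)=\sum_{n\ge1}c_n\big(\lfloor\varphi+n\theta\rfloor+\lfloor\varphi-n\theta\rfloor\big).
\]
So $\phi$ is increasing, jumps by $c_{|n|}$ at gap $n\neq0$, and has oscillation less than $\pi$. Set
\[
h_n=e^{iu(T^n\omega)},\qquad\zeta_n=-\overline{h_n}h_{n-1}=-e^{-i\phi(T^n\omega)}.
\]
For $j\ge1$, let $k=k(j)\ge1$ be the least index with $d_k\le\|j\theta\|_\T$. By (S2), some gap $n\in[1,2q_{k+1}]$ lies between $\omega$ and $T^j\omega$. Hence
\[
|\zeta_j-\zeta_0|\ge\tfrac2\pi c_{2q_{k+1}}\ge e^{-Cw(q_{k+1})}.
\]
If $k(j)=k\ge2$, then $\|j\theta\|_\T<d_{k-1}$, which holds for at most $2d/q_k$ values of $j\in[1,d]$. The convergence of $\sum w(q_{k+1})/q_k$ therefore gives
\begin{equation}\label{e:prod}
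\prod_{j=1}^d|\zeta_{m+j}-\zeta_m|\ge C^{-d},\qquad m\in\Z,\ d\ge1 .
\end{equation}

\emph{Step 2: a triangular model.} Let $\beta>0$ be small. Form $\cL_0$ and $\cM_0$ in the same way as $\cL$ and $\cM$, but with the blocks
\[
\begin{pmatrix}\overline{h_n}&0\\\beta&-h_n\end{pmatrix}
\]
in place of $\Theta(\alpha_n)$. Their diagonal parts $D_{\cL}$ and $D_{\cM}$ are unitary, and $D_{\cL}D_{\cM}=\Lambda:=\diag(\zeta_n)$. The equation $\cM_0\psi=z\cL_0^{-1}\psi$ reads
\[
(z-\zeta_n)\psi(n)=\beta p_n(z)\psi(n-1),\qquad
p_n(z)=\begin{cases}\overline{h_n}&n\text{ even},\\ zh_{n-1}&n\text{ odd}.\end{cases}
\]
So $\cL_0\cM_0Y=Y\Lambda$, where $Y$ is the lower triangular matrix with entries
\[
Y_{nm}=\prod_{j=m+1}^n\frac{\beta p_j(\zeta_m)}{\zeta_m-\zeta_j},\qquad n\ge m .
\]
Exchanging the parities gives $Y'$ with $\cM_0\cL_0Y'=Y'\Lambda$. In both cases, a solution with $z=\zeta_m$ that vanishes to the left of $m$ is determined by its value at $m$. Hence
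\begin{equation}\label{e:inter}
\cM_0Y=Y'D_{\cM},\qquad\cL_0Y'=YD_{\cL}.
\end{equation}
Subadditivity of $w$ gives $[F\circ T^j]_w\le e^{w(1)|j|}[F]_w$. With \eqref{e:prod} and the product and quotient rules, this yields
\begin{equation}\label{e:Y}
|Y_{nm}|\le(C\beta)^{n-m},\qquad[Y_{nm}]_w\le e^{w(1)|m|}(C\beta)^{n-m}.
\end{equation}

\emph{Step 3: orthonormalization.} The norm $\|X\|_*=\sum_{d\in\Z}\beta^{-|d|/2}\sup_i|X_{i+d,i}|$ is submultiplicative and dominates the operator norm. By \eqref{e:Y}, $\|Y-I\|_*=O(\sqrt\beta)$. Put $G=YY^*$, and let $\Gamma^n$ be the inverse of the compression of $G$ to $\ell^2([n,\infty))$. A Neumann series gives $\|\Gamma^n-I\|_*=O(\sqrt\beta)$.

By \eqref{e:Y} we also have $[G_{ij}]_w\le Ce^{w(1)|j|}$. Apply the resolvent identity to $\Gamma^n(\omega)-\Gamma^n(\omega')$. For small $\beta$ it gives
\[
[\Gamma^n_{ij}]_w\le C\sum_{l,l'}\beta^{|i-l|/2}\,e^{w(1)|l'|}\,\beta^{|l'-j|/2}<\infty .
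\]
Define an upper triangular matrix by $R_{nm}=\Gamma^n_{nm}/\sqrt{\Gamma^n_{nn}}$ for $m\ge n$. Its entries lie in $C^w$, its diagonal is positive, and $|(R-I)_{nm}|\le C\beta^{(1+m-n)/2}$. In particular, $R$ has a bounded upper triangular inverse.

By construction, $RG$ is lower triangular with diagonal entries $1/R_{nn}$. So $RGR^*$ is self-adjoint and lower triangular with unit diagonal, which means $RGR^*=I$. The invertible matrix $Q=RY$ is therefore unitary, and $|Q_{nm}|\le C\beta^{|n-m|/2}$. Construct $R'$ and $Q'=R'Y'$ from $Y'$ in the same way.

\emph{Step 4: the CMV matrix.} By \eqref{e:inter}, the operators
\[
\cL:=R\cL_0(R')^{-1}=QD_{\cL}(Q')^*,\qquad\cM:=R'\cM_0R^{-1}=Q'D_{\cM}Q^*
\]
are unitary. Both $\cL$ and $\cL^*=R'\cL_0^{-1}R^{-1}$ are block upper triangular with respect to the pairs $\{n,n+1\}$, $n$ even. Hence $\cL$ is block diagonal. Each of its blocks is the product of the corresponding diagonal blocks of $R$, $\cL_0$ and $(R')^{-1}$. It therefore has negative determinant and positive lower left entry $\beta R_{n+1,n+1}/R'_{nn}$. A unitary $2\times2$ matrix with these two properties equals $\Theta(\alpha_n)$ for some $\alpha_n\in\D$.

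The same argument applies to $\cM$ with $n$ odd. Thus $\cL\cM=Q\Lambda Q^*$ is an extended CMV matrix, and the columns of $Q$ form the required basis of eigenvectors.

Replacing $\omega$ by $T\omega$ and translating by one site exchanges $\cL_0$ with $\cM_0$ and $R$ with $R'$. So $\alpha_n(\omega)=f(T^n\omega)$ with $f=\alpha_0$. Finally, the first column of the block at $n=0$ gives
\[
\frac{\overline f}{\sqrt{1-|f|^2}}=\frac{R_{00}\overline{h_0}+\beta R_{01}}{\beta R_{11}} .
\]
The right side belongs to $C^w$, and hence so does $f$.
\end{proof}

\end{document}
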